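\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ctg}{T^{\ast}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\bL}{\bar{L}}
\newcommand{\bM}{\bar{M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Monotone Lagrangian submanifolds in cotangent bundles of mapping
tori: a proof without Novikov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gadbled's restrictions \cite{Gad} on the
fundamental group of a monotone Lagrangian submanifold of $\ctg M$,
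where $M$ fibers over the circle. It uses only compactly supported
Hamiltonians on finite cyclic covers, and it removes the finite index
hypothesis from the original statement.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $M$ be a closed connected $n$-manifold, and let $\omega=d\lambda$ be
the standard symplectic form of $\ctg M$. Let $L\subset\ctg M$ be a
closed connected Lagrangian submanifold, with projection $f:L\to M$ and
Maslov class $\mu_L\in H^1(L;\zz)$. When $M$ fibers over the circle, we
fix a fibration $\theta:M\to\rr/\zz$ and set $\alpha=d\theta$.

The following results on $\pi_1(L)$ form the background of this note.

\begin{enumerate}
\item (Lalonde and Sikorav \cite{LS}) For exact $L$, the image of
  $f_\star:\pi_1(L)\to\pi_1(M)$ has finite index.
\item (Damian \cite{Dam1}) For exact $L$, with $M$ fibered over the
  circle and $n\geq3$, the group $\pi_1(L)$ has deficiency at most one
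  and is freely indecomposable.
\item (Gadbled \cite[Theorem 1.5]{Gad}) These two conclusions persist,
  for fibered $M$, if $[\lambda|_L]$ is a non-negative multiple of
  $\mu_L$ and the Maslov number $N_L$ is at least $n+1$. They also hold
  for $N_L=n$, provided that the image of $f_\star$ has finite index.
\item (Abouzaid \cite{Abo}, Kragh \cite{Kra}) For exact $L$, the map $f$
  is a homotopy equivalence.
\end{enumerate}

The fourth result implies the second but not the third. Indeed, it fails
for Polterovich's monotone submanifolds with $N_L=n$ \cite{Pol}, which
fit in a Darboux chart.

Damian and Gadbled start from the fact that translation by a large
multiple of $\alpha$ moves $L$ off itself. This translation is not
Hamiltonian. Following L\^e and Ono \cite{LO}, they therefore build a
Floer theory for symplectic isotopies over a Novikov completion of
$\zz/2[\pi_1(L)]$. They prove that it is unchanged when the flux is
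rescaled, and they compare it with the Novikov homology of $L$. In the
monotone case the comparison is a spectral sequence. Our aim is to prove
the third result without any of these steps.

\begin{defn}
We call $L$ monotone if there is a constant $k\geq0$ such that
$\int_A\omega=k\,\mu_L(\partial A)$ for every $A\in\pi_2(\ctg M,L)$.
The Maslov number $N_L$ is the least positive value of
$\mu_L(\partial A)$, or $\infty$ if there is none.
\end{defn}

\begin{rem}
By the Stokes formula, the condition $[\lambda|_L]=k\mu_L$ of \cite{Gad}
(``monotone on the loops'') implies that $L$ is monotone.
\end{rem}

On a long cyclic cover of $M$, we replace $\theta$ by a zigzag function
of large slope. This is a true Hamiltonian, and its chords lie near the
summits and the valleys of the zigzag. The argument is then as follows.

\begin{description}
\item[(i)] A continuation strip which ends at a summit, or starts from a
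  valley, has energy bounded independently of the cover.
\item[(ii)] A strip of bounded energy travels a bounded distance in the
  direction of $\theta$.
\item[(iii)] Hence a cycle lying far from the summits is sent to the
  valleys by continuation, and it stays near them on the way back. The
  round trip is the identity in homology, so the cycle has been moved a
  long way within its homology class.
\end{description}

All homology groups below have coefficients in $\zz/2$. Let us say that
a homology class of a manifold is \emph{movable} if it can be represented
in the complement of any compact subset. We obtain:

\begin{thm}
\label{thm:move}
Suppose that $M$ fibers over the circle and that $L$ is monotone with
$N_L\geq\max(n,3)$. Let $\hL\to L$ be a connected covering on which
$f^\star\alpha$ becomes exact. If $N_L=n$, suppose also that $\hL$ is not
compact. Then every class in $H_1(\hL)$ is movable.
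\end{thm}

Elementary topology then gives Gadbled's theorem, with no condition on
the index of $f_\star\pi_1(L)$:

\begin{thm}
\label{thm:main}
Suppose that $M$ fibers over the circle and that $L\subset\ctg M$ is
monotone with $N_L\geq\dim M$. Then:
\begin{description}
\item[(i)] every presentation of $\pi_1(L)$ with $p$ generators and $q$
  relations has $p-q\leq1$;
\item[(ii)] $\pi_1(L)$ does not split as a free product of two
  non-trivial groups.
\end{description}
\end{thm}

From Floer theory we take only the complex of Floer and Oh for compactly
supported Hamiltonians, read on a covering of $L$ as in \cite{Dam2}. It is
recalled in Section~\ref{sec:prelim}. Both theorems are proved in
Section~\ref{sec:proofs}.

Some of the ideas have antecedents. Movable classes in infinite cyclic
covers were studied by Farber \cite{Far}. Large finite cyclic covers were
used by L\"uck \cite{Luc} for mapping tori and by Pajitnov \cite{Paj} in
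Morse theory. Proposition~\ref{prop:group} plays the role of the
non-vanishing result for Novikov homology of Damian and Sikorav (see
\cite[Section~2]{Dam1}). Lemma~\ref{lem:PS} is a uniform version of an
estimate of \cite{LO}, which also appears in \cite{Dam1,Gad}. We prove
both.

\section{Movable classes}
\label{sec:movable}

This section involves no symplectic geometry.

\begin{prop}
\label{prop:group}
Let $L$ be a closed connected manifold, $G=\pi_1(L)$, and let $u:G\to\zz$
be any homomorphism. Suppose that
\begin{description}
\item[a)] $G$ has a presentation with $p$ generators and $q\leq p-2$
  relations, or
\item[b)] $G=G_1\ast G_2$ with $G_1$ and $G_2$ non-trivial.
\end{description}
Then there is a connected covering $\hL\to L$ with
$\pi_1(\hL)\subset\ker u$ such that some class in $H_1(\hL)$ is not
movable.
\end{prop}

\begin{proof}
It suffices to find a finite $2$-complex $Y$ with $\pi_1(Y)=G$, a subgroup
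$\Gamma\subset\ker u$ and, on the associated covering $\hY$, a finitely
supported cellular $1$-cocycle $\kappa$ which is non-zero on some cycle.

Indeed, triangulate $L$ and map its $2$-skeleton cellularly to $Y$,
inducing the identity of $G$. Let $\hL$ be the covering associated with
$\Gamma$. Then $\kappa$ pulls back to a cocycle on $\hL$ which is non-zero
on some class of $H_1(\hL)=H_1(\hY)$. Its support is finite, since the
finitely many edges of $L$ are sent to finite edge paths. Every
representative of that class meets the union of the closed simplices
containing an edge of the support, and this union is compact.

\smallskip
a) Let $Y$ be the presentation complex and $\Gamma=\ker u$. The cellular
complex of $\hY$ is
$$\Lambda^q\xrightarrow{\ d_2\ }\Lambda^p\xrightarrow{\ d_1\ }\Lambda,$$
where $\Lambda=\zz/2[u(G)]$ is either $\zz/2[t,t^{-1}]$ or $\zz/2$. The
rank of $\ker d_1$ is at least $p-1>q$. Working over the field of
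fractions and clearing denominators, we find a cycle $c$ and a
$\Lambda$-linear form $\eta:\Lambda^p\to\Lambda$ with $\eta\circ d_2=0$
and $\eta(c)\neq0$. Choose a monomial occurring in $\eta(c)$, and let
$\kappa(\cdot)$ be its coefficient in $\eta(\cdot)$. This is a cocycle
with $\kappa(c)=1$. It is non-zero on only finitely many translates of
each of the $p$ basis edges.

\smallskip
b) The $G_i$ are retracts of $G$, so they are finitely presented. Form $Y$
by joining their presentation complexes by an edge $e$, with base point
on the side of $G_1$. Choose non-trivial elements $g_i\in G_i$, and let
$\Gamma$ be generated by $g=g_1g_2g_1^{-1}g_2^{-1}\in\ker u$.

The lifts of $e$ to $\hY$ are indexed by the right cosets of $\Gamma$. The
obvious loop representing $g$ lifts to a loop which crosses them four
times, at
$$\Gamma g_1,\qquad \Gamma g_1g_2,\qquad \Gamma g_1g_2g_1^{-1},\qquad
\Gamma g=\Gamma.$$
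The last coset differs from the other three, because $g^j$ has reduced
length $4|j|$. Let $\kappa$ be the indicator function of the corresponding
edge. It takes the value $1$ on our loop, and it is a cocycle because no
$2$-cell is attached along $e$.
\end{proof}

\section{The Floer complex of a zigzag}
\label{sec:floer}

Throughout this section, $L$ and $\hL$ satisfy the hypotheses of
Theorem~\ref{thm:move}.

\subsection{Preliminary results}
\label{sec:prelim}

The facts recalled here hold for any closed connected monotone Lagrangian
submanifold $L$ of a cotangent bundle with $N_L\geq3$, and for any
covering $\hL\to L$.

Hamiltonians $H$ have compact support and may depend on $t\in[0,1]$. We
define $X_H$ by $\omega(\cdot,X_H)=dH$. Almost complex structures are
compatible with $\omega$, and agree with a fixed convex one near infinity.
A \emph{chord} of $H$ is a trajectory $x:[0,1]\to\ctg M$ of $X_H$ with
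both ends on $L$. A pair $(H,J)$, or a homotopy of pairs, is
\emph{regular} if it satisfies the usual non-degeneracy and transversality
conditions. These are generic.

Let $(H_s,J_s)$ be a homotopy equal to $(H^-,J^-)$ for $s\leq0$ and to
$(H^+,J^+)$ for $s\geq1$. We consider the finite energy solutions
$v:\rr\times[0,1]\to\ctg M$ of
\begin{equation}
\label{eq:floer}
\partial_sv+J_s\bigl(\partial_tv-X_{H_s}(v)\bigr)=0,\qquad
v(s,0),\,v(s,1)\in L.
\end{equation}
Such a strip tends to chords $x^\pm$ of $H^\pm$ as $s\to\pm\infty$. Its
energy $E(v)=\iint|\partial_sv|^2$ satisfies
\begin{equation}
\label{eq:energy}
E(v)=\int v^\star\omega+\int_0^1\bigl(H^-(x^-)-H^+(x^+)\bigr)\,dt
+\iint(\partial_sH_s)(v)\,ds\,dt.
\end{equation}

Let $CF(H)$ be the $\zz/2$-vector space of \emph{finite} sums of pairs
$(x,\hat x)$, where $x$ is a chord which is trivial in $\pi_1(\ctg M,L)$
and $\hat x\in\hL$ lies over $x(0)$. A strip from $x^-$ to $x^+$ is said
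to join $(x^-,\hat x^-)$ to $(x^+,\hat x^+)$ if $v(\cdot,0)$ lifts to a
path from $\hat x^-$ to $\hat x^+$.

\begin{thm}[Floer \cite{Flo1,Flo2}, Oh \cite{Oh1,Oh2}, Damian \cite{Dam2}]
\label{thm:floer}
\leavevmode
\begin{description}
\item[(1)] For a regular pair, counting the solutions of index $1$ up to
  translation defines a differential $\partial$ on $CF(H)$.
\item[(2)] For a regular homotopy, counting the solutions of index $0$
  defines a chain map $CF(H^-)\to CF(H^+)$. Its composition with such a
  map in the opposite direction induces the identity in homology.
\item[(3)] There is a regular pair $(K,J_K)$, where $K$ extends a small
  Morse function on $L$, whose chords are the constant paths at the
  critical points. Thus $CF(K)$ is the space $C_0\oplus\dots\oplus C_n$ of
  Morse chains of $\hL$. Moreover
  $$\partial=\partial_0+\partial_1+\cdots,\qquad
  \partial_j(C_i)\subset C_{i-1+jN_L}\quad(j\geq1),$$
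  where $\partial_0$ is the Morse differential, with homology
  $H_\star(\hL)$. If $k=0$ or $N_L=\infty$, then $\partial=\partial_0$.
\end{description}
\end{thm}

For $\hL=L$ this is classical; see \cite{LZ} for an account in terms of
chords. It passes to coverings because no disk bubbles off in these
indices when $N_L\geq3$, so that the homotopy class of $v(\cdot,0)$ is
locally constant on the compactified moduli spaces
\cite[Section~2]{Dam2}.

We also use the standard properties of the index (see \cite{Vit,Oh2}). It
depends only on the homotopy class of the strip and on the linearized
flows along the limiting chords. Suppose that $v$ and $v'$ go from chords
$y$ and $y'$ of $K$, of Morse indices $|y|$ and $|y'|$, to the same chord
$x$. Then $v$ followed by the reverse of $v'$ is a disk $A$ with boundary
on $L$, and
$$\ind v-\ind v'=|y|-|y'|+\mu_L(\partial A).$$
Monotonicity therefore gives
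\begin{equation}
\label{eq:area}
\ind v=\ind v'\quad\Longrightarrow\quad
\Bigl|\int v^\star\omega-\int (v')^\star\omega\Bigr|\leq kn.
\end{equation}
The same implication holds for two strips going from $x$ to chords of $K$.

\subsection{The zigzag Hamiltonians}
\label{sec:zigzag}

Fix $(K,J_K)$ as in Theorem~\ref{thm:floer}. Composing $\theta$ with a
diffeomorphism of the circle, we may assume that the finitely many chords
of $K$ lie over the arc $(-\frac14,\frac14)$. Since $\alpha$ has no zero,
there is $C>0$ such that
$$(L\pm C\alpha)\cap L=\emptyset.$$
Choose a closed disk bundle $D\subset\ctg M$ whose interior contains the
support of $K$ and all the $L+r\alpha$ with $|r|\leq C$. Choose also a
compactly supported function $\chi:\ctg M\to[0,1]$ equal to $1$ on $D$.

Let $\bM\to M$ be the pull-back of $\rr\to\rr/\zz$ by $\theta$. On
$\ctg\bM$ we have a \emph{height function} $h:\ctg\bM\to\rr$ lifting
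$\theta$, and a deck transformation $T$ with $h\circ T=h+1$. We write
$\bL$ for the preimage of $L$, and we keep the letters $K$, $J_K$, $D$,
$\chi$ for the lifted objects.

We first make models for one summit and one valley. Take a smooth function
$\zeta:\rr\to\rr$ with $|\zeta'|\leq C$ and $\zeta(r)=-C|r|$ for
$|r|\geq\frac18$. The time-one map of $\pm\zeta\circ h$ translates each
cotangent fiber by a multiple of $\alpha$, and this multiple is $C$ or
$-C$ where $|h|\geq\frac18$. So its chords with ends on $\bL$ lie in
$\{|h|<\frac18\}$. Set
$$F^\pm=\pm\zeta\circ h+P^\pm,$$
where the $P^\pm$ are generic time-dependent functions with compact support
in the interior of $D\cap\{|h|\leq\frac14\}$. We take them so small that
$|P^\pm|\leq1$ and that the trajectories of $F^\pm$ issued from $\bL$ stay
in the interior of $D$ for $t\in[0,1]$. The slab $\{|h|<\frac14\}$ is
invariant under the flow of $F^\pm$ and contains all its chords. These are
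non-degenerate, hence finite in number.

Now let $m\geq1$. Call an integer $j$ a \emph{summit} if $j\equiv m$, and a
\emph{valley} if $j\equiv-m$, modulo $4m$. Define $H_m$ on $\ctg\bM$ by
$$H_m=
\begin{cases}
\chi\cdot(Cm+F^+\circ T^{-j})&\text{on }\{|h-j|\leq m\},\ j\text{ a summit},\\
\chi\cdot(-Cm+F^-\circ T^{-j})&\text{on }\{|h-j|\leq m\},\ j\text{ a valley}.
\end{cases}$$
The two formulas agree near the heights where they meet. The chords of
$H_m$ are the translates of the chords of $F^+$ to the summits and of the
chords of $F^-$ to the valleys. We have $|H_m|\leq Cm+1$ everywhere, while
\begin{equation}
\label{eq:extreme}
\begin{aligned}
H_m&\geq Cm-C-1&&\text{along the summit chords},\\
H_m&\leq-Cm+C+1&&\text{along the valley chords}.
\end{aligned}
\end{equation}

\begin{notn}
Along a chord $x$ of $K$ or of $H_m$ in $\ctg\bM$, the height stays within
$\frac14$ of an integer. We call this integer the level of $x$ and denote
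it by $\ell(x)$.
\end{notn}

\subsection{The continuation maps}
\label{sec:cont}

The function $H_m$ descends to a compactly supported Hamiltonian on
$\ctg M_m$, where $M_m=\bM/T^{4m}$ is a closed manifold. As
$f^\star\alpha$ is exact on $\hL$, the map $\hL\to\ctg M$ has a lift
$\iota:\hL\to\ctg\bM$. The image $L_m$ of $\hL$ in $\ctg M_m$ is a
component of the preimage of $L$, and $\hL\to L_m$ is a covering. Since
disks lift to coverings, the closed Lagrangian submanifold $L_m$ is
monotone with the same $k$ and the same Maslov number as $L$.

We apply Theorem~\ref{thm:floer} to $\hL\to L_m$ and obtain chain maps
$$CF(K)\xrightarrow{\ \Phi_m\ }CF(H_m)\xrightarrow{\ \Psi_m\ }CF(K)$$
whose composition induces the identity in homology. Strips lift to
coverings too, so $CF(K)$ is the complex of $\hL\to L$ described in
Theorem~\ref{thm:floer}\,(3), whatever the value of $m$.

Regular data being dense, we may impose the following conditions.
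\begin{itemize}
\item Outside one fixed disk bundle $D'\supset D$, lifted from $\ctg M$,
  all Hamiltonians vanish and all almost complex structures equal the
  fixed convex one. By the maximum principle, all strips lie in $D'$.
\item The norms defined by all the almost complex structures differ from
  those defined by $J_K$ by a factor of at most $2$.
\item Each homotopy $H_s$ is so close to $(1-\beta(s))H^-+\beta(s)H^+$,
  with $\beta$ increasing from $0$ to $1$ on $[0,1]$, that for every
  strip
  \begin{equation}
  \label{eq:homotopy}
  \iint(\partial_sH_s)(v)\,ds\,dt\leq\max(H^+-H^-)+1.
  \end{equation}
\end{itemize}

A generator $(x,\hat x)$ determines the lift of $x$ to $\ctg\bM$ starting
at $\iota(\hat x)$, and so it has a level. A strip joining two generators
lifts to a strip joining these lifted chords. From now on, we view all
chords and strips in $\ctg\bM$.

\subsection{Uniform estimates}
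\label{sec:estimates}

\begin{lem}
\label{lem:energy}
There is a constant $E_0$, independent of $m$, such that $E(v)\leq E_0$
whenever $v$ is counted by $\Phi_m$ and ends at a summit chord, or is
counted by $\Psi_m$ and starts from a valley chord.
\end{lem}

\begin{proof}
Put $\|K\|=\max|K|$. In both cases, (\ref{eq:extreme}) bounds the middle
term of (\ref{eq:energy}) from above by $\|K\|-Cm+C+1$, and
(\ref{eq:homotopy}) bounds the last term by $\|K\|+Cm+2$. The terms $Cm$
cancel:
$$E(v)\leq\int v^\star\omega+2\|K\|+C+3.$$

It remains to bound the area. After translating $v$ by a power of $T$, one
of its ends is a chord $x$ of $F^+$ (in the first case) or of $F^-$ (in the
second), and the other is still a chord of $K$. The linearized flow along
$x$ does not depend on $m$, and $v$ has index $0$. By (\ref{eq:area}), two
such strips with the same $x$ have areas differing by at most $kn$, even
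if they come from different values of $m$. Since there are finitely many
$x$, the areas are bounded.
\end{proof}

For a path $\gamma:[0,1]\to D'$, let $a(\gamma)=\int_0^1h(\gamma(t))\,dt$
be its mean height. In the next lemma, norms are those of $J_K$.

\begin{lem}
\label{lem:PS}
There is $\delta>0$, independent of $m$, such that for $H=K$ or $H=H_m$
and for every path $\gamma$ with ends on $\bL$,
$$\dist(a(\gamma),\zz)\geq\tfrac13\quad\Longrightarrow\quad
\|\dot\gamma-X_H(\gamma)\|_{L^2}\geq\delta.$$
\end{lem}

\begin{proof}
For $t\in[0,1]$, the trajectories of $K$ and of the $H_m$ issued from $\bL$
stay in the interior of $D$, and their height varies by less than a fixed
integer $b$. Consider the compact set $Q=D\cap\{|h|\leq b+1\}$. As $m$ and
$j$ vary, the Hamiltonians $K$ and $H_m\circ T^j$ induce only
\emph{finitely many} time-dependent vector fields on $Q$. Indeed, the
field of $H_m\circ T^j$ is determined by the positions of the translated
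summits and valleys in $[-b-1,b+1]$ or, if there are none, by the sign of
the slope.

Suppose that the lemma fails along a sequence of paths $\gamma_i$. After
translating them by powers of $T$, we have $h(\gamma_i(0))\in[0,1]$.
Passing to a subsequence, we may assume that $\gamma_i(0)$ converges and
that the translated fields all agree on $Q$ with one field $X$. The
trajectory $x$ of $X$ issued from $\lim\gamma_i(0)$ stays in the interior
of $Q$. The errors tend to $0$ in $L^2$, so Gronwall's lemma shows that
$\gamma_i$ stays in $Q$ for large $i$ and converges uniformly to $x$.

Thus $x$ has its ends on $\bL$, and it is a translate of a chord of $K$ or
of some $H_m$. This gives $\dist(a(x),\zz)\leq\frac14$, whereas
$\dist(a(\gamma_i),\zz)\geq\frac13$ for all $i$.
\end{proof}

\begin{prop}
\label{prop:short}
There is a constant $R$, independent of $m$, such that the ends of every
strip as in Lemma~\ref{lem:energy} satisfy
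$|\ell(x^+)-\ell(x^-)|\leq R$.
\end{prop}

\begin{proof}
Choose a smooth function $\rho:\rr\to\rr$ which vanishes on
$[-\frac13,\frac13]$ and satisfies $\rho(r+1)=\rho(r)+1$. Set
$$\sigma(s)=\rho\bigl(a(v(s,\cdot))\bigr),\qquad
e(s)=\|\partial_sv(s,\cdot)\|_{L^2},$$
using the norm of $J_s$. Then $\sigma(\pm\infty)=\ell(x^\pm)$ and
$\int e^2\,ds=E(v)$. Since $\rho'$ is bounded and $dh$ is bounded on $D'$,
we have $|\sigma'|\leq Be$ with $B$ independent of $m$ and $v$.

For $s\in[0,1]$, we use $e\leq1+e^2$. If $s\notin[0,1]$ and
$\sigma'(s)\neq0$, equation (\ref{eq:floer}) and Lemma~\ref{lem:PS} give
$e(s)\geq\delta/2$, so that $e\leq2e^2/\delta$. Hence
$$|\ell(x^+)-\ell(x^-)|\leq\int_\rr|\sigma'|\,ds
\leq B\bigl(1+(1+2/\delta)E_0\bigr),$$
and we take $R$ to be the right-hand side.
\end{proof}

\section{Floer homology and movable classes}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:move}}

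Represent a class of $H_1(\hL)$ by a Morse cycle $c\in C_1$.

We first check that $c$ is a Floer cycle. We have $\partial_0c=0$ and
$\partial_jc\in C_{jN_L}$ for $j\geq1$, so $\partial c=0$ if $N_L>n$. If
$N_L=n$, then $\partial c$ lies in $C_n$, where $\partial=\partial_0$. As
$\partial^2=0$, it is a Morse cycle of top degree. But $\hL$ is then
connected and non-compact, so $H_n(\hL)=0$ and again $\partial c=0$.

Let $r$ bound the absolute values of the levels occurring in $c$, and take
$m>r+R$. Every summit or valley $j$ has $|j|\geq m$. By
Proposition~\ref{prop:short}, no strip counted by $\Phi_m$ goes from a
generator of $c$ to a summit chord. Hence $\Phi_m(c)$ involves only valley
chords. Applying the proposition again, we see that every generator
occurring in
$$c'=\Psi_m\Phi_m(c)$$
has level of absolute value at least $m-R$.

Since $\Psi_m\Phi_m$ is the identity in homology, $c+c'=\partial w$ for some
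$w\in CF(K)$. For $j\geq1$, the image of $\partial_j$ lies in degrees at
least $N_L-1\geq2$. Denoting by $c'_1$ and $w_2$ the components of $c'$ in
$C_1$ and of $w$ in $C_2$, we therefore get
$$c+c'_1=\partial_0w_2.$$
So our class is represented by the union of the closed unstable arcs of
the critical points in $c'_1$. These arcs are lifts of finitely many
compact paths in $L$, so $h\circ\iota$ varies on each of them by at most a
constant $R'$ independent of $m$. The representative thus lies in
$\{|h\circ\iota|\geq m-R-R'\}$. For $m$ large, this set misses any given
compact subset of $\hL$.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:group}, it is enough to find $u:\pi_1(L)\to\zz$
such that, for every connected covering with $\pi_1(\hL)\subset\ker u$, all
classes of $H_1(\hL)$ are movable.

\medskip\noindent
\textit{\textbf{The case $N_L\geq3$.}}
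Take $u=[f^\star\alpha]$ if this class is non-zero, and $u=\mu_L$ otherwise.
In both cases $f^\star\alpha$ is exact on $\hL$. If $N_L=n$, then
$\mu_L\neq0$, so $u\neq0$ and $\hL$ is not compact.
Theorem~\ref{thm:move} applies.

\medskip\noindent
\textit{\textbf{The case $N_L\leq2$.}}
Here $n\leq2$. If $n=1$, then $\pi_1(L)=\zz$ and the theorem is clear.
Suppose that $n=N_L=2$.

A loop in $\ker f_\star$ bounds a disk of even Maslov index, so it belongs
to the subgroup $\Gamma\subset\pi_1(L)$ of orientation-preserving loops.
Hence $f_\star^{-1}(f_\star\Gamma)=\Gamma$. It follows that the closed
orientable surface $L'$ which covers $L$ with group $\Gamma$ embeds as a
Lagrangian submanifold of $\ctg M'$, where $M'$ is the covering of $M$ with
group $f_\star\Gamma$. Translation by a large multiple of $\alpha$ moves
$L'$ off itself, so its self-intersection number is zero. Its normal
bundle is $\ctg L'$, so its Euler characteristic is zero.

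Therefore $L$ is a torus or a Klein bottle. Let $u$ be induced by a
fibration of $L$ over the circle with connected fibers. Then $\hL$ is a
cylinder or a plane, and all classes of $H_1(\hL)$ are
movable.\hfill\qedsymbol

\end{document}
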